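\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\hat\widehat
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\DeclareMathOperator{\fit}{fit}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diam}{diam}

\title{A Square-Root Threshold for Metric Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Metric graph reconstruction is the problem of recovering a network
of filaments from noisy distances between sampled points. We determine how
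accurately this can be done in polynomial time, with no conditions on the
lengths or the separation of the edges. If the data are within $\eps$ of a
metric graph with $\beta\ge2$ independent cycles, our algorithm returns a
metric graph with at most $\beta$ cycles and Gromov--Hausdorff error
$O(\sqrt\beta\log\beta)\,\eps$. Earlier guarantees were at least linear in
$\beta$. We prove that error $\beta^{1/2-\eta}\eps$ is NP-hard to attain for
every $\eta>0$, even if polynomially more cycles are allowed. The minimax risk
does not depend on $\beta$, so the gap between statistical and computational
accuracy is $\beta^{1/2+o(1)}$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

Road maps, blood vessels and the cosmic web are networks of thin filaments. A
natural summary of data sampled from such a network is a metric graph, that is,
a graph whose edges have lengths. The summary is useful if it has two
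properties. Its distances should be close to the true ones, and it should have
no more cycles than the true network. The neighborhood graph of a dense sample,
for example, fails the second requirement badly.

\citet{aanjaneya} gave an algorithm for this problem when all edges are long
compared with the noise. \citet{lecci} analyzed it statistically, bounded the
minimax risk of recovering the topology of an embedded graph, and left the
recovery of the metric for further work. Large networks, however, have short
edges and small cycles that cannot be resolved, and then approximating the
metric is the goal that remains meaningful. In the known guarantees for this
goal, the noise level is multiplied by a factor that grows at least linearly
with the number $\beta$ of cycles. Since a street map has a cycle for each city
block, it matters whether this loss is necessary.

In this paper we show that the right factor is $\sqrt\beta$, and that the reason
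is computational. Write
\[
\psi(\beta)=\sqrt{\beta+1}\,\log(\beta+2).
\]
Our first result is a polynomial-time algorithm that turns data of accuracy
$\eps$ into a metric graph of accuracy $O(\psi(\beta))\,\eps$, with no more
cycles than the truth (Theorem~\ref{th:alg}). The bound does not depend on the
number of edges, on their lengths, or on the sample size. Our second result is
that the factor $\beta^{1/2-\eta}$ is NP-hard to achieve, even when
$\beta^{r}$ cycles are allowed for any fixed $r$ (Theorem~\ref{th:hard}).
Finally, for $n$ random points whose distances are observed with error $\sigma$,
the minimax risk is of order $\sigma+\log n/(an)$ for every $\beta$, where $a$
bounds the sampling density from below. The best polynomial-time estimators
exceed it by the factor $\beta^{1/2+o(1)}$, unless $\mathrm{NP}=\mathrm{RP}$
(Theorems \ref{th:statlow}, \ref{th:polylow} and \ref{th:up}).

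\vspace{0.35cm}

{\em Outline.} Section~\ref{sec:background} sets up the data model and the
risk. Section~\ref{sec:performance} presents the algorithm and proves its
guarantee. Section~\ref{sec:minimax} contains the lower bounds, statistical and
computational, followed by the matching upper bounds.
Section~\ref{sec:discussion} lists some open questions.

\vspace{0.35cm}

{\em Related Work.} The closest results concern Reeb graphs of distance
functions. For a geodesic space $X$ within $\eps$ of a metric graph $G$,
\citet{chazalsun} bound the error of the Reeb graph by
$2(b+1)(17+8m)\eps$, where $b$ is its first Betti number and $m$ counts the edges
of $G$ of length at most $8\eps$. \citet{memoli} remove the dependence on short
edges. They show that the Reeb graph is optimal among graphs with $\beta$ cycles
up to a factor linear in $\beta$ and in the first Betti number of $X$. We know of
no earlier sublinear factor, and of no hardness result that grows with $\beta$.
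Additive approximations with no growing factor are known for trees
\citep{agarwala,chepoi} and for cacti \citep{papswen}. The question of when edge
lengths can be adjusted to give bounded additive error is studied by
\citet{nss} and \citet{dhh}. For recovery of the homotopy type see
\citet{majhi}.

Several of our tools have precedents. The first step of the algorithm is a
version of Mapper \citep{singh,chazalsun} and of the layering partition
\citep[see][]{chepoi}. Lemma~\ref{lem:partition} is inspired by ball-growing
proofs of inequalities between Urysohn width and volume \citep{guth,papasoglu}.
Lemma~\ref{lem:contract} adapts the path-buying method of \citet{baswana}. In the
lower bound, the use of convex sets of lattice directions to force shortest
paths follows \citet{hesse} and \citet{coppersmith}, and the splitting of nodes
along an orientation also appears in \citet{dhh}. \citet{fekete} proved that it
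is NP-hard to find edge lengths that realize prescribed distances between some
pairs of vertices. In our problem all distances are given, and the difficulty
comes from the noise.

\section{Background and Assumptions}
\label{sec:background}

A \emph{metric graph} $G$ is a finite connected graph, possibly with loops and
parallel edges, in which each edge is an interval of positive length. The
distance $d_G$ between two points is the length of a shortest path, also called a
\emph{geodesic}. The \emph{number of cycles} of $G$ means its first Betti number
$\beta_1(G)=\#\text{edges}-\#\text{vertices}+1$.

A \emph{correspondence} between two metric spaces is a relation in which every
point of either space occurs. Its \emph{distortion} is the supremum of
$|d(p,p')-\hat d(\hat p,\hat p')|$ over related pairs $(p,\hat p)$ and
$(p',\hat p')$. The Gromov--Hausdorff distance $\dGH$ is half the infimum of the
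distortions.

The data are a finite set $\Y$ and a symmetric function $d\ge0$ on $\Y\times\Y$
that vanishes on the diagonal. The triangle inequality is not required. In
statements about running time all numbers are rational.

\begin{definition}
A \emph{model} for the data is a metric graph $G$ with a map $\phi:\Y\to G$. Its
\emph{fit} is the least $\eps$ such that
\[
|d(x,y)-d_G(\phi(x),\phi(y))|\le\eps\quad\text{for all }x,y\in\Y
\]
and every point of $G$ is within $\eps$ of $\phi(\Y)$. We write $\opt_\beta(d)$
for the infimum of the fit over models with at most $\beta$ cycles.
\end{definition}

If $d$ is a metric, then $\inf\{\dGH(\Y,G):\beta_1(G)\le\beta\}$ lies between
$\frac12\opt_\beta(d)$ and $\frac32\opt_\beta(d)$. If $(G,\phi)$ and $(\hat G,q)$
have fit at most $\eps$ and $\hat\eps$, the triangle inequality shows that
\begin{equation}
\label{eq:corr}
\bigl\{(p,\hat p):\ d_G(p,\phi(y))\le\eps\text{ and }
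d_{\hat G}(\hat p,q(y))\le\hat\eps\text{ for some }y\in\Y\bigr\}
\end{equation}
is a correspondence of distortion at most $3(\eps+\hat\eps)$. A model with a
small fit is therefore close to the true graph.

For the statistical results we take $\Y=\{1,\dots,n\}$ with $n\ge2$, and assume
the following.
\begin{itemize}
\item[{\bf A1}] $G$ is a metric graph with at most $\beta$ cycles.
\item[{\bf A2}] The unobserved points $Y_1,\dots,Y_n\in G$ are independent, with
a common density with respect to length that is at least $a>0$.
\item[{\bf A3}] We observe $d$, where $|d(i,j)-d_G(Y_i,Y_j)|\le\sigma$ for all
$i,j$, and $0\le\sigma\le1/a$. The errors are otherwise arbitrary.
\end{itemize}
By A2 the total length of $G$ is at most $1/a$, so the bound on $\sigma$ is
harmless. Let $\mathcal P$ be the class of joint distributions that satisfy
A1--A3. An estimator sees $d$ and the parameters $\beta,a,\sigma$, and returns a
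model $(\hat G,q)$. Its loss $\mathcal L$ is the infimum of the distortions of
correspondences between $G$ and $\hat G$ that contain all the pairs $(Y_i,q(i))$.
In particular $\dGH(G,\hat G)\le\mathcal L/2$. The minimax risk is
\[
R_n=\inf_{(\hat G,q):\ \beta_1(\hat G)\le\beta}\ \ \sup_{P\in\mathcal P}\ \E_P\,\mathcal L .
\]
Throughout, $C$ and $c$ are positive absolute constants that may change from line
to line, and the constants in $O(\cdot)$ are absolute. Table~\ref{tab} collects the
notation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
{\bf Symbol} & {\bf Meaning}\\ \hline\hline
$(\Y,d)$ & sample and observed distances\\ \hline
$(G,\phi)$, $(\hat G,q)$ & true and reconstructed models\\ \hline
$\beta$ & bound on the number of cycles of $G$\\ \hline
$\eps$ & bound on the fit of the true model\\ \hline
$\opt_\beta(d)$ & best fit with at most $\beta$ cycles\\ \hline
$\psi(\beta)$ & $\sqrt{\beta+1}\,\log(\beta+2)$\\ \hline
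$n$, $a$, $\sigma$ & sample size, density bound, noise level\\ \hline
\end{tabular}
\caption{Notation.}
\label{tab}
\end{table}

\section{Performance Analysis for the Reconstruction Algorithm}
\label{sec:performance}

Algorithm~\ref{alg} partitions the sample into cells and outputs the adjacency
graph of the cells. There are two sources of error. A cell may be wide, and small
errors may add up along a path that crosses many cells. Either can cost a factor
of order $\beta$. We first prove one lemma for each, and then define and analyze
the steps of the algorithm.

\begin{algorithm}[ht]
Input: $\Y$, $d$, $\eps$.\\
\small
1: \textbf{Finding the graph} (Section~\ref{sec:graph})\\
2: Slice a neighborhood graph of $\Y$ into clusters, by distance from a root.\\
3: Cover the irregular clusters and their neighbors by blocks of diameter $O(\eps)$.\\
4: Merge blocks into cells by Lemma~\ref{lem:partition}. Each remaining cluster is also a cell.\\
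5: Let $H$ be the adjacency graph of the cells, and $q(x)$ the cell of $x$.\\
6: \textbf{Finding the lengths} (Section~\ref{sec:lengths})\\
7: Choose the landmark cells, and join each pair by an approximate geodesic (Lemma~\ref{lem:rough}).\\
8: Assemble these geodesics into an auxiliary graph and contract it by Lemma~\ref{lem:contract}.\\
9: Transfer the resulting lengths to $H$, obtaining $\hat G$.\\
\normalsize Output: $(\hat G,q)$.
\caption{Reconstruction without spurious cycles}
\label{alg}
\end{algorithm}

\subsection{Two lemmas on finite graphs}

\begin{lemma}
\label{lem:partition}
The vertices of a graph $\Gamma$ with $m$ vertices can be partitioned in polynomial
time into connected parts $U_1,U_2,\dots$ such that no triangle meets three parts
and
\[
\sum_j\bigl(1+\diam\Gamma[U_j]\bigr)^2\le64m .
\]
\end{lemma}

\begin{proof}
We remove one part at a time. The remaining vertices are kept partitioned into
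connected \emph{groups}, initially singletons. Groups are never split. Let
$\Phi=\sum_K|K|^2$, summed over the groups, so that initially $\Phi=m$.

To form a part, choose a group $K_0$. Let $h(K)$ be the least total size of a
sequence of successively adjacent groups from $K_0$ to $K$, both included.
Groups that cannot be reached are ignored in this round. For an integer $t\ge0$,
say that $K$ \emph{straddles} $t$ if $h(K)-|K|\le t<h(K)$, and let $\ell(t)$ be the
total size of the groups that straddle $t$. Let $r$ be the least integer $r\ge0$
with $\ell(r)\le r/4$. Since $K_0$ straddles every $t<|K_0|$, we have
$r\ge|K_0|$. The new part $U$ is the union of the groups with $h(K)\le r$. The
groups that straddle $r$ are replaced by the connected components of their union.

Every vertex of $U$ is joined to a fixed vertex of $K_0$ by a path in $U$ with at
most $r$ vertices. So $U$ is connected and $1+\diam\Gamma[U]\le2r$. A group $K$
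straddles $|K|$ integers, and a group that straddles some $t<r$ is removed or
replaced. The groups removed or replaced therefore contributed at least
\[
\sum_{t=0}^{r-1}\ell(t)\ge\sum_{t=0}^{r-1}\frac{t+1}4\ge\frac{r^2}8
\]
to $\Phi$. The new groups contribute at most $\ell(r)^2\le r^2/16$. Hence $\Phi$
drops by at least $r^2/16$, and summing over the rounds gives the bound.

Finally, consider a triangle and the first part $U$ that meets it. Every
remaining group adjacent to $U$ straddles $r$. If $U$ contains only one vertex of
the triangle, the other two thus end up in one group, and later in one part.
\end{proof}

Contracting $m$ sets of diameter $1$ in a graph can change distances by $m$. The
next lemma reduces this to $O(\sqrt m)$ by adjusting the adjacent edges.

\begin{lemma}
\label{lem:contract}
Let $X$ be a finite connected multigraph with nonnegative edge lengths, whose
vertices are partitioned into \emph{bags} $X_v$. Suppose that $X_v$ has
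$d_X$-diameter at most $D_v$, where $D_v\ge1$, and let $n_i$ be the number of bags with
$2^{i-1}<D_v\le2^i$. In polynomial time one can lengthen each edge between
distinct bags $X_u,X_v$ by an amount in $[0,D_u+D_v]$ so that, after each bag is
contracted to a point, the resulting distance $d'$ satisfies
\[
|d'(u,v)-d_X(x,y)|\le8\sum_i2^i\sqrt{n_i}\qquad\text{for all }x\in X_u,\ y\in X_v.
\]
\end{lemma}

\begin{proof}
Join any two vertices $x,y$ of the same bag by an edge of length $d_X(x,y)$. This
changes no distance. To \emph{pinch} a bag at one of its vertices $z$, called its
center, we take every edge that leaves the bag, move its end $x$ in the bag to $z$,
and add $d_X(x,z)$ to its length. A moved edge has the length of an old walk with
the same ends. So pinching never decreases a distance, and it preserves the
distances inside every bag. We will pinch each bag once.

At any moment, fix for each pair of vertices a shortest path with the fewest edges,
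and call these paths \emph{canonical}. A canonical path that meets a bag does so in
one vertex or in two consecutive vertices. Pinching that bag turns the path into a
walk through the center that is longer by at most $2D_v$. There is no increase if
the center is the first vertex of the path in the bag.

We treat the classes $\{v:2^{i-1}<D_v\le2^i\}$ one after another. As long as some
canonical path $P$ meets more than $\sqrt{n_i}$ unpinched bags of class $i$, pinch
all these bags, each at the first vertex of $P$ in it. The distances between their
centers do not change, because the subpaths of $P$ keep their lengths. We claim that
no distance grows by more than $4\cdot2^i$ in such a round. Let another canonical path
meet these bags first at $x$ and last at $y$, and let $z,z'$ be the centers of the bags
of $x,y$. Reaching $z$ instead of $x$ costs at most $2^i$ more, and so does leaving
from $z'$ instead of $y$. The distance from $z$ to $z'$ exceeds the old distance from
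$x$ to $y$ by at most $2\cdot2^i$. This proves the claim.

There are at most $\sqrt{n_i}$ rounds. After them, each canonical path meets at most
$\sqrt{n_i}$ unpinched bags of class $i$. Pinching these bags at arbitrary centers
increases distances by at most $2\cdot2^i\sqrt{n_i}$.

Over all classes, distances grow by at most $6\sum_i2^i\sqrt{n_i}$. At the end only
centers have edges to other bags, so the distances between centers equal $d'$.
Replacing the centers by $x$ and $y$ costs at most $2\max_vD_v$.
\end{proof}

\subsection{Finding the graph}
\label{sec:graph}

Suppose that some model $(G,\phi)$ has fit at most $\eps$, and put $\beta=\beta_1(G)$.
The algorithm does not know $\beta$. Rescale so that $\eps=1$. We write $|xy|$ for
distance in $G$, identifying a sample point $x$ with $\phi(x)$ for this purpose. For
$p\in G$ let $g(p)$ be a sample point within $1$ of $p$.

Let $\cR$ be the graph on $\Y$ in which $x\ne y$ are adjacent if $d(x,y)\le7$. Points
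with $|xy|\le6$ are adjacent or equal, and adjacent points satisfy $|xy|\le8$. So if
$p_0,p_1,\dots$ are points of $G$ with $|p_ip_{i+1}|\le4$, and $y_i$ is a sample point
within $1$ of $p_i$, then $y_0,y_1,\dots$ is a walk in $\cR$, with repetitions allowed.
We call it a \emph{shadow}. In particular $\cR$ is connected.

Fix a root $o\in\Y$ and put $f(x)=d(o,x)$. The \emph{height} of $p\in G$ is $|op|$.
\emph{Layer} $i$ is the set $\{x:40i\le f(x)<40(i+1)\}$, and the \emph{clusters} are the
connected components of the subgraphs of $\cR$ induced by the layers. Along an edge of
$\cR$ the function $f$ changes by at most $10$, so adjacent clusters lie in consecutive
layers. A cluster is \emph{regular} if its $d$-diameter is at most $123$ and it is
adjacent to exactly one cluster of the preceding layer, its \emph{parent}. Otherwise it
is \emph{irregular}. The clusters of layer $0$ are irregular.

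For the analysis, make $\phi(o)$ a vertex of $G$ and take a shortest-path spanning tree
rooted there. Each of the other $\beta$ edges has a unique highest point, possibly an
endpoint. Let $T$ consist of these points and $\phi(o)$. Every $p\in G$ has a geodesic
$\gamma_p$ to the root that descends its edge and then follows the tree. If $p\notin T$
and $p'$ is close enough to $p$, one of $\gamma_p,\gamma_{p'}$ contains the other. Hence
\begin{equation}
\label{eq:ancestor}
\text{the point of $\gamma_p$ at height $t$ is locally constant on }
\{p\notin T:|op|>t\}.
\end{equation}
The \emph{descent} from $y\in\Y$ is the shadow $y=y_0,y_1,\dots$ of the points at distance
$0,4,8,\dots$ along $\gamma_y$. Since $f(y_j)$ is within $2$ of $|oy|-4j$, the function $f$
is nonincreasing along the descent, the descent ends in layer $0$, and
\begin{equation}
\label{eq:descent}
|yy_j|\le f(y)-f(y_j)+5 .
\end{equation}

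\begin{lemma}
\label{lem:irregular}
Every point of an irregular cluster is within distance $130$ of $T$.
\end{lemma}

\begin{proof}
Let $x$ be farther than $130$ from $T$, and let $K$ be its cluster, in layer $i\ge1$. Put
$t=40i-20$ and let $p$ be the point of $\gamma_x$ at height $t$. Suppose that $y\in K$ and
$p\in\gamma_y$. Then $|yp|\le61$ and $|xy|\le122$. A geodesic from $y$ to a neighbor $y'$ in
$\cR$ stays within $130$ of $x$ and above height $t$, so $p\in\gamma_{y'}$ by
\eqref{eq:ancestor}. Since $K$ is connected, $p\in\gamma_y$ for every $y$ in $K$ or adjacent
to $K$. In particular $K$ has $d$-diameter at most $123$.

The descent from any such $y$ contains the shadow of a point of $\gamma_y$ with height in
$[t,t+4)$. This sample point is adjacent or equal to $g(p)$, and both lie in layer $i-1$.
Taking $y=x$ shows that $K$ has a neighbor in layer $i-1$. Taking for $y$ any such neighbor
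shows that $y$ is in the cluster of $g(p)$. So $K$ is regular.
\end{proof}

Let $I$ be the union of the irregular clusters. Choose a maximal subset $S\subset I$ whose
points are at mutual $d$-distance more than $261$. No two of them are within $130$ of the
same point of $T$, so $|S|\le\beta+1$. By taking shadows, every point of $I$ is within $66$
steps of $S$ in $\cR$.

Call the regular clusters and the single points of $I$ \emph{atoms}. In the adjacency graph
of the atoms, grow a breadth-first forest from $S$ to depth $67$. The union of the atoms in
one of its trees is a \emph{block}. There are at most $\beta+1$ blocks. Each is connected in
$\cR$ and has diameter $O(1)$ in $G$, and together they contain $I$ and all its neighbors.

Apply Lemma~\ref{lem:partition} to the adjacency graph of the blocks. The union of the blocks
in a part is a \emph{special cell}. Each regular cluster outside the blocks is an
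\emph{ordinary cell}. Let $H$ be the simple graph whose vertices are the cells, two cells being
adjacent if an edge of $\cR$ joins them, and let $q(x)$ be the cell of $x$. For a cell $v$, let
$\rho_v$ be one plus its $d$-diameter, which bounds its diameter in $G$. Then
\begin{equation}
\label{eq:rho}
\rho_v\le124\ \text{ for ordinary }v,\qquad \sum_{v\text{ special}}\rho_v^2\le C(\beta+1).
\end{equation}

The next lemma rests on the familiar fact that neighborhood complexes of geodesic spaces
acquire no new cycles as the scale grows \citep[see][]{cdo}.

\begin{lemma}
\label{lem:betti}
$\beta_1(H)\le\beta$.
\end{lemma}

\begin{proof}
No triangle of $\cR$ meets three cells. Indeed, two of its vertices lie in one layer, hence in
one cluster. If that cluster is regular, they lie in one cell. If it is irregular, all three
vertices lie in blocks, and Lemma~\ref{lem:partition} applies.

Applying $q$ to a walk in $\cR$ gives a $1$-chain of $H$ with coefficients modulo $2$, and the
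boundary of a triangle gives zero. Since cells are connected, every cycle of $H$ comes from a
closed walk in $\cR$.

For each edge $xy$ of $\cR$ fix a geodesic from $x$ to $y$. Subdivide $G$ so that the ends and
midpoints of these geodesics are vertices and all edges have length at most $4$. On the
vertices of $G$, the map $q\circ g$ induces a linear map from the cycle space of $G$ to that of
$H$. We show that it is onto. Let $p_0,\dots,p_m$ be the geodesic of the edge $xy$, with midpoint
$p_j$. Then $x$ is adjacent or equal to $g(p_i)$ for $i\le j$, and $y$ is for $i\ge j$. So the
edge $xy$ and the walk $x,g(p_0),\dots,g(p_m),y$ differ by boundaries of triangles, and give the
same chain in $H$. Make this replacement for every edge of a closed walk. The steps between $x$
and $g(\phi(x))$ cancel in pairs, and what remains is the image of a closed walk in $G$.
\end{proof}

\subsection{Finding the lengths}
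\label{sec:lengths}

Give every edge of $H$ the provisional length $40$. These lengths are accurate away from the
special cells, in the following sense.

\begin{lemma}
\label{lem:plain}
Let $v_0,\dots,v_m$ be a simple path in $H$ whose interior vertices are ordinary, and let
$x_i\in v_i$. Then, for some $j$,
\[
|x_0x_m|-C(\rho_{v_0}+\rho_{v_m})\ \le\ 40m\ \le\ |x_0x_j|+|x_jx_m|+C(\rho_{v_0}+\rho_{v_m}).
\]
\end{lemma}

\begin{proof}
Points in adjacent cells $u,v$ are within $\rho_u+\rho_v+8$ of each other. This settles the case
$m\le1$, and accounts for the first and last edges when $m\ge2$. The cells $v_1,\dots,v_{m-1}$ are
distinct regular clusters, and none is adjacent to two clusters of the preceding layer. So the
layer index falls by one at each step until some $v_j$, and then rises by one at each step.

Comparing heights gives $|x_1x_j|\ge40(j-1)-O(1)$. The descent from $x_1$ can leave a regular cluster
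only for its parent, so it visits $v_1,\dots,v_j$. By \eqref{eq:descent},
$|x_1x_j|\le40(j-1)+O(1)$. In the same way $|x_{m-1}x_j|=40(m-1-j)+O(1)$. Both inequalities follow.
\end{proof}

For $x,y\in\Y$, take a shadow of a geodesic from $x$ to $y$, apply $q$, and erase loops. The result,
which we call a \emph{trace}, is a simple path $v_0,\dots,v_m$ in $H$ from $q(x)$ to $q(y)$. It comes
with points $x_i\in v_i$ that lie within $1$ of points occurring in order on the geodesic. Thus
\begin{equation}
\label{eq:trace}
|x_ix_j|+|x_jx_k|\le|x_ix_k|+6\qquad(i\le j\le k).
\end{equation}
By Lemma~\ref{lem:plain}, if the cells strictly between $v_i$ and $v_k$ are ordinary, then
\begin{equation}
\label{eq:tracelength}
40(k-i)=|x_ix_k|+O(\rho_{v_i}+\rho_{v_k}).
\end{equation}

The \emph{core} of $H$ is what remains after ordinary vertices of degree one are deleted repeatedly.
The \emph{landmarks} are the special cells and the vertices of degree at least three in the core. In
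the core, $\sum_v(\deg v-2)=2\beta_1(H)-2$, and every vertex of degree less than two is special. So
the set $Z$ of landmarks has size $O(\beta+1)$, and $\sum_{v\in Z}\rho_v^2=O(\beta+1)$ by
\eqref{eq:rho}. The edges of the core are partitioned into \emph{chains}, which run from a landmark to
a landmark with no landmark in between. The rest of $H$ consists of trees hanging from the core.
Consequently a simple path between landmarks is a union of chains with distinct ends, and a simple path
with no landmark in its interior uses edges of at most one chain.

Fix a point $s_v\in v$ for each landmark. By Lemma~\ref{lem:plain} and \eqref{eq:tracelength} there is
an absolute constant $C_1$ such that a chain of provisional length $\ell$, with ends $u\ne v$, satisfies
\begin{equation}
\label{eq:chain}
|s_us_v|\le\ell+C_1(\rho_u+\rho_v),
\end{equation}
and, if it lies on a trace, also satisfies
\begin{equation}
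\label{eq:tight}
|\ell-d(s_u,s_v)|\le C_1(\rho_u+\rho_v).
\end{equation}
Call a chain with distinct ends \emph{tight} if \eqref{eq:tight} holds. This can be checked from the
data. The algorithm does not know the traces, but it can compute a substitute. Put
$J=\lceil\log_2|Z|\rceil$ and $\lambda=120(J+1)$.

\begin{lemma}
\label{lem:rough}
For any landmarks $u,v$ one can find in polynomial time sample points $x_0\in u,x_1,\dots,x_m\in v$ and
numbers $t_0\le\dots\le t_m$ with the following properties. Each $q(x_i)$ is a landmark, consecutive
ones are equal or joined by a tight chain, and
\[
\bigl|\,|x_ix_j|-(t_j-t_i)\,\bigr|\le\lambda\qquad\text{for all }i\le j.
\]
\end{lemma}

\begin{proof}
We consider only sample points in landmark cells. Call $(x,y)$ \emph{$0$-linked} if their cells are
equal or joined by a tight chain. Call $(x,y)$ \emph{$(k+1)$-linked} if there is a $z$ such that $(x,z)$
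and $(z,y)$ are $k$-linked and
\[
d(x,z)+d(z,y)\le d(x,y)+9 .
\]
These relations are computed by dynamic programming. A trace from $s_u$ to $s_v$ contains at most $2^J$
landmarks. Repeat its last point until the sequence of its points in landmark cells has $2^J+1$ terms. By
\eqref{eq:trace}, repeated bisection of this sequence shows that some pair in $u\times v$ is $J$-linked.
Find such a pair and unfold the recursion, to obtain $x_0,\dots,x_m$ with $m=2^J$.

Set $t'_0=0$ and $t'_m=d(x_0,x_m)$. For a dyadic interval $[i,k]$ with midpoint $j$, define recursively
\[
t'_j=\tfrac12\bigl(t'_i+t'_k+d(x_i,x_j)-d(x_j,x_k)\bigr).
\]
Call $d(x_i,x_k)-(t'_k-t'_i)$ the defect of $[i,k]$. If it equals $\delta$, each half has defect at most
$(\delta+9)/2$. So all dyadic intervals have defect at most $9$. Every interval is a union of at most
$2(J+1)$ dyadic ones with disjoint interiors, whence
\[
|x_ix_j|\le t'_j-t'_i+\lambda_0\quad(i\le j),\qquad\lambda_0=20(J+1).
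\]
It follows that $t_j=\max_{i\le j}t'_i$ lies in $[t'_j,t'_j+\lambda_0]$, and that
$|x_ix_j|\le t_j-t_i+2\lambda_0$. Apply this to $[0,i]$ and $[j,m]$, and use
$t_m\le|x_0x_m|+1+\lambda_0$. We get
\[
t_j-t_i\le|x_0x_m|-|x_0x_i|-|x_jx_m|+1+5\lambda_0\le|x_ix_j|+6\lambda_0 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:alg}
Suppose that the data have a model $(G,\phi)$ with fit at most $\eps$, where $\eps>0$. Given $\Y$, $d$
and $\eps$, Algorithm~\ref{alg} runs in polynomial time and returns a model $(\hat G,q)$ with
\[
\beta_1(\hat G)\le\beta_1(G)\qquad\text{and}\qquad
\max\bigl\{\fit(\hat G,q),\ \dGH(\hat G,G)\bigr\}\le C\,\psi(\beta_1(G))\,\eps .
\]
\end{theorem}

\begin{proof}
We keep $\eps=1$, and write $\psi=\psi(\beta)$ and $r_v=\rho_v+\lambda$. Note that $r_v=O(\psi)$ for every
cell. It remains to specify Steps 8 and 9 and to bound the error.

{\it The auxiliary graph.} The graph $X$ has a vertex $\bar v$, called a hub, for each landmark $v$, and
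the following further vertices and edges.
\begin{itemize}
\item For each chain with ends $u\ne v$ and provisional length $\ell$, there is an edge $\bar u\bar v$ of
length $\ell+C_1(\rho_u+\rho_v)$. It is labeled by that chain.
\item For each pair of landmarks there is a path on new vertices, one for each point $x_i$ of
Lemma~\ref{lem:rough}, with edge lengths $t_{i+1}-t_i$. An edge with $q(x_i)\ne q(x_{i+1})$ is labeled by
a tight chain that joins these cells. The vertex of $x_i$ is joined to the hub of $q(x_i)$ by a
\emph{spoke} of length $r_{q(x_i)}$.
\end{itemize}
The bag $X_v$ consists of $\bar v$ and the other ends of its spokes. Its diameter is at most $D_v=2r_v$.
Every edge between distinct bags is labeled.

A simple path from $\bar u$ to $\bar v$ that meets no other hub is either a single edge, or consists of two
spokes and a piece of one of the added paths. By \eqref{eq:chain} and Lemma~\ref{lem:rough}, its length is
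at least $|s_us_v|$. The triangle inequality extends this bound to all paths from $\bar u$ to $\bar v$. The
path added for the pair $u,v$ gives a reverse inequality, so
\begin{equation}
\label{eq:hubs}
d_X(\bar u,\bar v)=|s_us_v|+O(\psi).
\end{equation}

{\it Contraction.} Apply Lemma~\ref{lem:contract} to $X$. The square root is subadditive, so we may bound
$\sum_i2^i\sqrt{n_i}$ separately for two kinds of bags. Those with $\rho_v\le\lambda$ lie in at most two
classes and contribute $O(\lambda\sqrt{|Z|})=O(\psi)$. The others have $D_v\le4\rho_v=O(\sqrt{\beta+1})$,
so they lie in $O(\log(\beta+2))$ classes. By the Cauchy--Schwarz inequality they contribute at most
\[
C\Bigl(\log(\beta+2)\sum_{v\in Z}\rho_v^2\Bigr)^{1/2}=O(\psi).
\]
With \eqref{eq:hubs}, this gives $d'(u,v)=|s_us_v|+O(\psi)$.

Now rescale each chain of $H$ with distinct ends, so that its length is the least length, after
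Lemma~\ref{lem:contract}, of an edge labeled by it. The other edges keep length $40$. This defines $\hat G$.
Edges of length zero may be contracted at the end, which changes no distance and adds no cycle. By
Lemma~\ref{lem:betti}, $\beta_1(\hat G)\le\beta$. By construction,
\begin{equation}
\label{eq:landmarks}
d_{\hat G}(u,v)=d'(u,v)=|s_us_v|+O(\psi)\qquad(u,v\in Z).
\end{equation}
By \eqref{eq:tight} and Lemmas \ref{lem:contract} and \ref{lem:rough}, the length of a chain has changed by
$O(r_u+r_v)=O(\psi)$. Hence so has the length of any simple path with no landmark in its interior.

{\it The fit.} Let $x,y\in\Y$. Split a shortest path of $\hat G$ from $q(x)$ to $q(y)$ at its first and last
landmarks, if there are any. Apply Lemma~\ref{lem:plain} to the pieces with no interior landmark, of which
we use at most two, and \eqref{eq:landmarks} to the middle piece. The triangle inequality gives
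\[
|xy|\le d_{\hat G}(q(x),q(y))+O(\psi).
\]
Next split a trace from $x$ to $y$ in the same way, and replace its middle piece by a shortest path of
$\hat G$. Then \eqref{eq:tracelength}, \eqref{eq:landmarks} and \eqref{eq:trace} give
\[
d_{\hat G}(q(x),q(y))\le|xy|+O(\psi).
\]
Every vertex of $\hat G$ is in $q(\Y)$ and every edge has length $O(\psi)$. So the fit is $O(\psi)$, and
\eqref{eq:corr} bounds $\dGH(\hat G,G)$. Each step of the construction used only $d$ and $\eps$, and takes
polynomial time.
\end{proof}

The user may specify the number of cycles instead of the noise level.

\begin{corollary}
\label{cor:approx}
Given any data $(\Y,d)$ and an integer $\beta\ge0$, one can compute in polynomial time a model with at most
$\beta$ cycles and fit at most $C\psi(\beta)\opt_\beta(d)$.
\end{corollary}

\begin{proof}
Let $n=|\Y|$ and $\Delta=\max d$. The one-point graph has fit $\Delta$, so we may assume $\Delta>0$. A model
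with fit $\eps^*$ is connected and covered by $n$ balls of radius $\eps^*$, which gives
$\Delta\le(2n+1)\eps^*$. Run Algorithm~\ref{alg} with $\eps=2^{-j}\Delta$ for $0\le j\le\log_2(2n+1)$,
abandoning a run if one of its steps cannot be carried out. If $\eps^*\le\Delta$, one of these values lies in
$[\eps^*,2\eps^*]$. The fit of a model is computable in polynomial time. Return the best model among the
one-point graph and the outputs with at most $\beta$ cycles.
\end{proof}

\section{Minimax Analysis}
\label{sec:minimax}

We now compare what can be achieved with and without a limit on running time.

\subsection{Lower Bounds}

The statistical lower bound already holds for trees. Its logarithmic factor comes from a coupon-collector
argument, as in \citet{balakrishnan}.

\begin{theorem}
\label{th:statlow}
For every $\beta\ge0$, $\displaystyle R_n\ge c\Bigl(\sigma+\frac{\log n}{an}\Bigr)$.
\end{theorem}

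\begin{proof}
We use Le Cam's method. Suppose that $Q_0$ and $Q_1$ are mixtures of laws of the data, arising from graphs
isometric to $G_0$ and to $G_1$. The losses of one output for $G_0$ and for $G_1$ sum to at least
$2\dGH(G_0,G_1)$. Hence $R_n\ge\dGH(G_0,G_1)(1-\mathrm{TV}(Q_0,Q_1))$.

{\it The noise.} If $\sigma>0$, uniform samples from segments of lengths $\sigma$ and $\sigma/2$ may both
produce the data $d\equiv0$. So $R_n\ge\sigma/4$.

{\it The sampling.} Let $m=\lceil4n/\log n\rceil$, and let $G_0$ be a star with $m$ legs of length
$\ell=1/(am)$. Let $G_1$ be obtained by deleting a random leg. Both are sampled uniformly, without noise. A
correspondence relates two of the tips of $G_0$ to points on one leg of $G_1$, so $\dGH(G_0,G_1)\ge\ell/2$.
The likelihood ratio of the sample points is $(1-1/m)^{-n}$ times the fraction of empty legs. Its second
moment under $G_0$ is at most
\[
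\frac{(1-1/m)^{-n}}m+\frac{(1-2/m)^n}{(1-1/m)^{2n}}\le\frac{\sqrt n}m+1\le\frac54 .
\]
So the total variation distance is at most $1/4$, and $R_n\ge3\ell/8$.
\end{proof}

The main lower bound shows that the exponent $1/2$ in Corollary~\ref{cor:approx} is optimal.

\begin{theorem}
\label{th:hard}
Fix $\eta\in(0,1/2)$ and an integer $r\ge1$. Given a finite metric space $(\Y,d)$ and positive integers
$\beta,\eps$, it is NP-hard to distinguish between
\[
\opt_\beta(d)\le\eps\qquad\text{and}\qquad\opt_{\beta^r}(d)>\beta^{1/2-\eta}\,\eps .
\]
\end{theorem}

The idea is to encode a truth assignment as a small change in the edge lengths of a gadget, and to place
copies of the gadget on an $M\times M$ grid, with $M$ close to $\sqrt\beta$. In one copy the change is
hidden by the noise. But long geodesics cross up to $M$ copies, so a model with fit $e$ must get certain
averages over the copies right to within about $e/M$. These averages can be right only if the formula is
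satisfiable. We prepare the proof with three lemmas. In a directed graph, \emph{shortest paths} always refer
to the underlying undirected graph.

\paragraph{The gadget.}
Let $\Psi$ be a 3-CNF formula with $N$ variables and at most $N$ clauses, each clause involving distinct
variables. Adding unused variables shows that satisfiability of such formulas is NP-hard, and lets us assume
that $N$ is large. We build a directed graph $F$ with levels $0,\dots,5$.

For $1\le i\le N$ there are nodes $a_i,b_i,c_i$ on levels $2,3,4$, and \emph{marked} arcs $z_i=a_ib_i$ and
$\bar z_i=b_ic_i$, which we identify with the two literals of variable $i$. There is one more marked arc
$z_0=a_0b_0$, from level $2$ to level $3$. All other arcs are \emph{plain}. A \emph{test} is a set of paths of
marked arcs, together with a target value. We use the following tests:
\begin{itemize}
\item $\{z_0\}$, the set $\{z_0,z\}$ for each literal $z$, and each clause, all with target $0$;
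\item the set of the $N$ paths $a_ib_ic_i$, with target $1$.
\end{itemize}
Each test $T$ has a node $s_T$ on level $1$, with an arc to the start of each of its paths, and a node $t_T$ on
level $5$, with an arc from the end of each. A further node $s_*$ on level $1$ has arcs to all nodes on levels
$2,3,4$. Finally a node $o$ on level $0$ has arcs to all nodes on level $1$.

The length of an arc is ten times the difference of its levels, plus one if it is marked. Traversing an arc
backwards wastes at least $20$, and a directed path has at most two marked arcs. So if $v$ can be reached from
$u$, the shortest paths from $u$ to $v$ are the directed paths with the fewest marked arcs. In particular:
\begin{itemize}
\item[(a)] the shortest paths from $o$ to any node are the directed paths of plain arcs;
\item[(b)] a plain arc is the only shortest path between its ends;
\item[(c)] the shortest paths from $s_T$ to $t_T$ are the paths of $T$, each extended by two plain arcs.
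\end{itemize}
For (c), note that the paths of a test have distinct indices $i$ and equally many arcs.

The \emph{monitored pairs} are the pairs $(u,v)$ for which $uv$ is a plain arc, with target $\tau(u,v)=0$, and the
pairs $(s_T,t_T)$, with $\tau(s_T,t_T)$ the target of $T$. There are $O(N)$ of them. For real weights $w$ on the arcs,
let $w[u,v]$ be the least weight of a shortest path from $u$ to $v$. Here ``shortest'' still refers to the lengths
above. Put
\[
\Delta_w(u,v)=w[o,u]+w[u,v]-w[o,v].
\]

\begin{lemma}
\label{lem:gadget}
If $\Psi$ is satisfiable, there are weights $w\in\{0,1\}$, zero on plain arcs, with $w[u,v]=\tau(u,v)$ for every
monitored pair. If $\Psi$ is unsatisfiable, then for any random weights $w$ with finitely many values, some
monitored pair has $|\E\Delta_w(u,v)-\tau(u,v)|\ge c/N^3$.
\end{lemma}

\begin{proof}
For the first claim, give weight $1$ to the false literals of a satisfying assignment and weight $0$ to all other
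arcs.

For the second, suppose that all the deviations are at most $\gamma$. Define $\tilde w(uv)=w[o,u]+w(uv)-w[o,v]$, so
that $\Delta_w(u,v)=\tilde w[u,v]$. On a plain arc, $\tilde w\ge0$ by (a), and $\E\tilde w\le\gamma$ by (b). Let
$\mu_T$ be the least $\tilde w$-weight of a path of $T$. By (c), it differs from $\Delta_w(s_T,t_T)$ by at most the
total $\tilde w$-weight of the plain arcs. So $\E\mu_T$ is within $\gamma'=CN\gamma$ of the target of $T$.

Write $z$ for $\tilde w(z)$, and let $y=\min_i(z_i+\bar z_i)$ and $\xi=\sum_z(z_0-\min(z_0,z))$, summed over the
literals. The tests give
\[
|\E z_0|\le\gamma',\qquad\E\xi\le4N\gamma',\qquad\E y\ge1-\gamma'.
\]
Every literal is at least $z_0-\xi$. For each variable, declare a larger of its two literals false. A false literal
is at least $y/2$, and some clause has only false literals. Hence, for every value of $w$,
\[
\sum_{\text{clauses }T}(\mu_T-z_0)\ge y/2-z_0-N\xi .
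\]
Taking expectations gives $2N\gamma'\ge\frac12-\frac32\gamma'-4N^2\gamma'$, so $\gamma'\ge1/(15N^2)$.
\end{proof}

\paragraph{The network.}
List the monitored pairs as $(u_j,v_j)$, $1\le j\le J$, where now $J=O(N)$. A \emph{station} is a copy of $F$ with four
more nodes $A_j,A'_j,B_j,B'_j$ for each $j$, called \emph{ports}, and arcs
\[
A_j\to o,\qquad A'_j\to u_j,\qquad u_j\to B_j,\qquad v_j\to B'_j
\]
of length $100$. The \emph{through pairs} of types $(j,1),\dots,(j,4)$ are, in this order,
\[
(A_j,B_j),\qquad(A'_j,B_j),\qquad(A'_j,B'_j),\qquad(A_j,B'_j).
\]
The target of type $(j,3)$ is $\tau(u_j,v_j)$, and the other types have target $0$. Any two ports that do not form a
through pair are joined by a \emph{bypass} arc of length $199$, oriented arbitrarily. A bypass is shorter than any path
between its ends through $F$. A through pair is joined by a directed path of length at most $252$, so its shortest
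paths in the station run through $F$, meet no other port, and are directed.

Place a station at each site of $\{1,\dots,M\}^2$. Put $S=4J+3$ and $Q=5S^2$. For type $(j,i)$ define a slope, a vector
and a cost by
\[
k_i=4j+i-1,\qquad V_i=m_i(1,k_i),\qquad\kappa_i=m_i(2Q+k_i^2),\qquad(m_1,\dots,m_4)=(1,3,3,1).
\]
Distinct types have distinct slopes, all at most $S$. The third difference of a quadratic vanishes, so
\begin{equation}
\label{eq:balance}
V_1+V_3=V_2+V_4,\qquad\kappa_1+\kappa_3=\kappa_2+\kappa_4 .
\end{equation}
For each $j$ and each site $p$ such that the four sites below are in the grid, add a node, called a
\emph{$j$-junction}, with these arcs:
\begin{center}
\begin{tabular}{l|llll}
arc & from $B_j$ & from $B'_j$ & to $A_j$ & to $A'_j$\\ \hline
site & $p-V_1$ & $p-V_4$ & $p$ & $p+V_2-V_1$\\
cost & $\kappa_1-Q$ & $\kappa_4-Q$ & $Q$ & $\kappa_2-\kappa_1+Q$
\end{tabular}
\end{center}
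To make the network connected, also join the ports $A_1$ of neighboring sites by arcs of cost $4Q$. The length of each
of these new arcs is $300M$ times its cost. Call the resulting network $\mathcal N$.

A \emph{step} is a passage from one station to another, through a junction or along a connecting arc. By
\eqref{eq:balance}, each $j$-junction provides one directed step \emph{of type $(j,i)$} for each $i$. It goes from the
second port of the through pair of that type to the first port of the same pair in another station, and has displacement
$V_i$ and cost $\kappa_i$. A \emph{track} of type $(j,i)$ is a maximal sequence of stations joined by such steps. It may
consist of one station. Its \emph{ends} are the first port of the through pair in its first station and the second port in
its last station.

\begin{lemma}
\label{lem:tracks}
The tracks of type $(j,i)$ partition the stations, use every $j$-junction once, and number at most $4SM$. The shortest
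paths of $\mathcal N$ between the ends of a track are the paths that use its steps and cross each of its stations by a
shortest path of the through pair. In particular they are directed.
\end{lemma}

\begin{proof}
Each station has at most one incoming and one outgoing step of the given type. So the tracks partition the stations, and
their number is $M^2$ minus the number of $j$-junctions. The sites of a junction differ by at most $3$ in the first
coordinate and $3S$ in the second. Hence there are at most $3M+3SM\le4SM$ tracks.

Let $k$ be the slope of the type, and put $\theta(t,x)=2Qt+2kx-k^2t$. For a step of a type with slope $k'$ and displacement
$(t,tk')$, the cost exceeds $\theta(t,tk')$ by $t(k'-k)^2$. This is zero for our type and at least one for the other types.
Every remaining step has cost at least $2Q(t+1)$, where $(t,x)$ is its displacement. Indeed, a reversed step has $t\le-1$; a
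step between $B_j$ and $B'_j$ has $t=0$ and cost at least $2Q$; one between $A_j$ and $A'_j$ has $|t|=2$ and cost at least
$6Q$; and a connecting arc has $|t|\le1$ and cost $4Q$. Since $|t|\le3$ and $|x|\le3S$, the cost of such a step exceeds
$\theta(t,x)$ by at least $2Q-9S^2\ge1$.

The function $\theta$ is linear. So a path between the ends of the track that uses any step not of our type has a total
cost greater by at least one, which adds $300M$ to its length. The track itself needs length at most $252M$ inside its
stations. Such a path is therefore not shortest.
\end{proof}

The last lemma says that a graph with few cycles, if it is close to a graph with very long edges, has a bottleneck on each
of those edges.

\begin{lemma}
\label{lem:gates}
Let $K$ be a metric graph without loops or parallel edges, with $\beta$ edges whose lengths are multiples of $L$. Let
$\hat G$ be a metric graph with at most $\beta'$ cycles, and fix a correspondence between them of distortion at most $E$, where
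$E>0$ and $L\ge1000(\beta+\beta')E$. Then each edge $b$ of $K$ has a \emph{gate} $g_b\in\hat G$ such that:
\begin{itemize}
\item[(i)] every point of $K$ related to $g_b$ is within $L/5$ of the midpoint of $b$;
\item[(ii)] if $\hat u,\hat v$ are related to vertices $u\ne v$ of $K$, then every geodesic from $\hat u$ to $\hat v$ passes, in
order, through the gates of the edges of some shortest path from $u$ to $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta'+1$ points on $b$, spaced $100E$ apart and within $L/10$ of its midpoint, and a related point of $\hat G$ for each.
The closed balls of radius $40E$ about the latter are connected and disjoint. They cannot all contain a cycle, so one of them is a
tree. Let $\hat p$ be its center, related to $p\in b$. Let $p_1,p_2\in b$ be at distance $10E$ on either side of $p$, with related
points $\hat p_1,\hat p_2$. These are within $11E$ of $\hat p$, and their distance is between $19E$ and $21E$. Let $g_b$ be the
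midpoint of a geodesic between them. This geodesic stays within $22E$ of $\hat p$, which gives (i).

Suppose that a geodesic $\gamma$ of $\hat G$ passes within $2E$ of both $\hat p_1$ and $\hat p_2$. Join $\hat p_1$ to $\hat p_2$ by
two paths of length at most $2E$ and a piece of $\gamma$ of length at most $25E$. This route lies in the tree, so it contains $g_b$.
The two short paths cannot reach $g_b$. Hence $g_b\in\gamma$.

Now let $\gamma$ be a geodesic from $\hat u$ to $\hat v$. Take points along it at spacing at most $E$, choose related points of $K$
starting with $u$ and ending with $v$, and join consecutive ones by geodesics, which have length at most $2E$. The complete edge
crossings of the resulting curve form a walk from $u$ to $v$. Erasing loops gives a simple path $P$ whose edges the curve crosses in
order. Each point of the curve is within $E$ of one of the chosen points, and these can be assigned monotonically. In this way the
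successive vertices and edge midpoints of $P$ receive times $t_0\le t_1\le\cdots$ on $\gamma$. Half of an edge is a geodesic, so the
$i$th half-edge of $P$ has length at most $t_i-t_{i-1}+3E$. Summing,
\[
\text{length}(P)\le d_{\hat G}(\hat u,\hat v)+6\beta E<d_K(u,v)+L .
\]
Thus $P$ is a shortest path. For each edge $b$ of $P$ the curve contains $p_1$ and $p_2$, so $\gamma$ passes within $2E$ of
$\hat p_1$ and $\hat p_2$, and contains $g_b$. By (i), $d_{\hat G}(\hat u,g_b)$ is within $L/5+E$ of the distance from $u$ to the
midpoint of $b$. The latter grows by at least $L$ from one edge of $P$ to the next, so the gates occur in order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $\beta$ be the number of nodes plus the number of arcs of $\mathcal N$, so that $M^2\le\beta\le CN^2M^2$. Put $E=6\beta$ and
$L=1000(\beta+\beta^r)E$.

{\it The graph $K$.} Replace each node $v$ of $\mathcal N$ by an edge $v^-v^+$ of length $L$. Replace each arc $uv$, of length
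$\ell$, by an edge $u^+v^-$ of length $(3\beta\ell-1)L$. This gives a metric graph $K$ with $\beta$ edges. A path of length $\ell$ in
$\mathcal N$ lifts to a path of length at most $(3\beta\ell+1)L$ between any copies of its ends, with equality for the lift of a
directed path from $u^-$ to $v^+$. A simple path in $K$ that projects to a walk of length $\ell$ has length at least
$(3\beta\ell-\beta)L$. Since lengths in $\mathcal N$ are integers, shortest paths between vertices of $K$ project to shortest paths of
$\mathcal N$. So if $A,B$ are the ends of a track, the shortest paths from $A^-$ to $B^+$ are exactly the lifts of the paths in
Lemma~\ref{lem:tracks}.

{\it The data.} Subdivide $K$ into unit segments and let $\Y$ be the set of their endpoints. For weights $w\in\{0,1\}$ on the marked
arcs of $F$, let $K_w$ be obtained by adding $w(z)$ to the length of the first unit segment of each copy of each marked arc $z$. Write
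$K_1$ for the case $w\equiv1$. For every through pair $(A,B)$ of every station, add to $K_1$ a \emph{shortcut} from $A^+$ to $B^-$. Its
length is the target of the pair plus the common length in $K$, from $A^+$ to $B^-$, of the lifts of its shortest paths in the station.
Let $d$ be the shortest-path distance of the resulting graph, restricted to $\Y$. The data are computed in time polynomial in $N$ and
$M$, and
\begin{equation}
\label{eq:dK}
d_K\le d\le d_K+\beta .
\end{equation}
If $A,B$ are the ends of a track with $m$ stations, whose type has target $\tau$, then
\begin{equation}
\label{eq:trackdist}
d(A^-,B^+)=d_K(A^-,B^+)+m\tau .
\end{equation}
The shortcuts give the upper bound. For the lower bound, take a path realizing $d(A^-,B^+)$ and replace its shortcuts by the
corresponding lifts. By \eqref{eq:dK} the result has length less than $d_K(A^-,B^+)+L$ in $K$, so it is shortest in $K$ and follows the
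track. In each station, the original path either uses the shortcut or runs through $F$. In the second case it gains the number of marked
arcs it uses, which is two if $\tau=1$. Either way it gains at least $\tau$.

{\it The satisfiable case.} Let $G=K_w$, with $w$ from Lemma~\ref{lem:gadget}. We have $w[o,\cdot]=0$ by (a). So, for every through pair,
the least weight of its shortest paths in the station equals its target. Thus each shortcut has the length of a path in $G$, and
$d_G\le d$ on $\Y$.

Conversely, take a geodesic of $G$ between two points of $\Y$, and cut it at all vertices that come from ports. Consider a piece between
consecutive cuts that contains a marked arc. It runs through one copy of $F$. It is also shortest in $K$, since lengths in $K$ are multiples
of $L>\beta$. So it projects to a shortest path of $\mathcal N$, and because of the bypasses its ends form a through pair. The piece is
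therefore at least as long as the shortcut of that pair. Pieces without marked arcs have the same length in $K_1$ as in $G$. The first and
last pieces each meet at most $2N+1$ marked arcs. Hence $d\le d_G+6N$. As $\Y$ is $1$-dense in $G$ and $\beta_1(G)\le\beta$,
\begin{equation}
\label{eq:yes}
\opt_\beta(d)\le6N .
\end{equation}

{\it The unsatisfiable case.} Let $(\hat G,q)$ have at most $\beta^r$ cycles and fit $e\le M$, and write $\hat d=d_{\hat G}$. By
\eqref{eq:dK}, the model $K$ has fit at most $\beta$. So \eqref{eq:corr} is a correspondence of distortion at most $E$ between $K$ and
$\hat G$, and Lemma~\ref{lem:gates} applies. Denote by $g_v$ and $g_{uv}$ the gates of the edges that come from a node $v$ and an arc $uv$.
Choose $y_v\in\Y$ with $\hat d(q(y_v),g_v)\le e$. Then $y_v$ is related to $g_v$, so it lies on the edge $v^-v^+$. Define weights on the arcs
of $\mathcal N$ by
\[
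w(uv)=\hat d(g_u,g_{uv})+\hat d(g_{uv},g_v)-\bigl(\text{length in $K$ of the path }y_u\,u^+\,v^-\,y_v\bigr).
\]

Let $A,B$ be the ends of a track. By Lemma~\ref{lem:gates}(ii) and the triangle inequality, $\hat d(q(A^-),q(B^+))$ is the minimum, over the
shortest paths $P$ from $A$ to $B$, of the sum of the successive distances through the gates of the lift of $P$. The edge $A^-A^+$ is a
geodesic of $K$ and is not marked, so $d(A^-,y_A)=d_K(A^-,y_A)$. Hence $\hat d(q(A^-),g_A)$ is within $2e$ of $d_K(A^-,y_A)$, and similarly at
$B^+$. The sum for $P$ is therefore within $4e$ of $d_K(A^-,B^+)+w(P)$. Comparing with \eqref{eq:trackdist}, we obtain
\begin{equation}
\label{eq:onetrack}
\Bigl|\min_Pw(P)-m\tau\Bigr|\le5e .
\end{equation}

By Lemma~\ref{lem:tracks}, the minimum in \eqref{eq:onetrack} is taken separately in each station. Let $w_p$ be the restriction of $w$ to the
copy of $F$ at site $p$. Fix $j$, and add up the quantities $\min_Pw(P)-m\tau$ over all tracks of types $(j,1),\dots,(j,4)$, with signs
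$+,-,+,-$. Each arc at a $j$-junction, and each arc between $F$ and a port of index $j$, occurs once with each sign and cancels. The copy of $F$
at $p$ contributes
\[
w_p[o,u_j]-w_p[u_j,u_j]+w_p[u_j,v_j]-w_p[o,v_j]=\Delta_{w_p}(u_j,v_j).
\]
There are at most $16SM$ tracks in the sum, so
\[
\Bigl|\frac1{M^2}\sum_p\Delta_{w_p}(u_j,v_j)-\tau(u_j,v_j)\Bigr|\le\frac{80Se}M\qquad\text{for every }j.
\]
Apply Lemma~\ref{lem:gadget} to $w_p$ with $p$ uniformly random. Since $S=O(N)$, we get $e\ge cM/N^4$. Thus
\begin{equation}
\label{eq:no}
\opt_{\beta^r}(d)\ge cM/N^4\ge c\sqrt\beta/N^5 .
\end{equation}

With $\eps=6N$, the ratio between \eqref{eq:no} and \eqref{eq:yes} is at least $c\sqrt\beta/N^6$. Take $M=N^{\lceil4/\eta\rceil}$. Then
$\beta^\eta\ge N^8$, and the ratio exceeds $\beta^{1/2-\eta}$ for large $N$.
\end{proof}

\begin{remark}
The proof gives three further facts. First, the hardness persists when the topology is known, since $K_w$ is homeomorphic to the explicit graph
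$K$. Second, it persists when the input is a geodesic space, as in \citet{chazalsun} and \citet{memoli}. To see this, fix for each shortcut one of
the lifts that define it, with $\ell$ unit segments. Join the point at each integer position $i$ of the shortcut to point number $\min(i,\ell)$ of
that lift in $K_1$, by an edge of length $2$. A shortcut saves at most $2$, so the new edges do not change $d$, and they make $\Y$ $3$-dense in the
whole graph. Third, take $M=2^{\lceil\sqrt N\rceil}$. The instance then has size $2^{O(\sqrt N)}$ and the ratio is at least
$c\sqrt\beta/\log^{12}\beta$. The exponential time hypothesis implies that our formulas cannot be decided in time $2^{o(N)}$ \citep{ipz}. Under that
hypothesis, Corollary~\ref{cor:approx} is optimal up to a power of $\log\beta$.
\end{remark}

The hard instances can also be presented as random samples.

\begin{theorem}
\label{th:polylow}
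Fix $\eta\in(0,1/2)$ and an integer $r\ge1$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no randomized polynomial-time estimator that returns graphs
with at most $\beta^r$ cycles and satisfies, for all large $\beta$ and all $n,a,\sigma$,
\[
\sup_{P\in\mathcal P}\E_P\,\mathcal L\le\beta^{1/2-\eta}\Bigl(\sigma+\frac{\log n}{an}\Bigr).
\]
\end{theorem}

\begin{proof}
Given $\Psi$, construct the instance above with $\eta/2$ in place of $\eta$. Cut each unit segment of $K$ in two, and let $m$ be the number of halves.
Draw $n=m^2$ halves independently and uniformly, and let $y_i$ be the endpoint in $\Y$ of the $i$th. Run the estimator on the array $d(y_i,y_j)$, with
$a=1/m$ and $\sigma=6N+2$. If every $y\in\Y$ equals some $y_i$, map $y$ to $q(i)$ for one such $i$, and accept if this model for $(\Y,d)$ has fit at
most $6N\beta^{1/2-\eta/2}$. Otherwise reject. An unsatisfiable formula is never accepted.

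Suppose that $\Psi$ is satisfiable. Let $Y_i$ be uniform on the half of the segment of $G=K_w$ that corresponds to the $i$th draw. These halves have
length at most $1$, so A1--A3 hold. Also $\log n/(an)\le1$. With probability at least $0.9$ every half is drawn, and by Markov's inequality
$\mathcal L\le10\beta^{1/2-\eta}(\sigma+1)$ with probability at least $0.9$. When both events occur, the fit is at most $\mathcal L+\sigma$, and we
accept if $N$ is large. So satisfiability is in RP.
\end{proof}

\subsection{Upper Bounds}

Both lower bounds are attained, the second up to a factor $\beta^{o(1)}$.

\begin{theorem}
\label{th:up}
For every $\beta\ge0$,
\[
R_n\le C\Bigl(\sigma+\frac{\log n}{an}\Bigr).
\]
The polynomial-time estimator of Corollary~\ref{cor:approx}, which needs neither $a$ nor $\sigma$, returns a graph with at most $\beta$ cycles and
satisfies
\[
\sup_{P\in\mathcal P}\E_P\,\mathcal L\le C\sqrt{\beta+1}\,\log(\beta+2)\Bigl(\sigma+\frac{\log n}{an}\Bigr).
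\]
\end{theorem}

\begin{proof}
Let $\delta_n$ be the largest distance from a point of $G$ to the sample, and put $\delta=4\log n/(an)$. The graph has a closed walk that traverses each
edge twice, of length at most $2/a$. If this length is less than $\delta$, then $\delta_n\le\delta$. Otherwise, cover the walk by at most
$\lceil2/(a\delta)\rceil\le n$ arcs of length $\delta$. Each covers a set of probability at least $a\delta/2$, so
\[
P(\delta_n>\delta)\le ne^{-an\delta/2}=1/n .
\]
Since $\delta_n\le1/a$, we get $\E\delta_n\le(4\log n+1)/(an)$.

The true model, with $\phi(i)=Y_i$, has fit at most $\sigma+\delta_n$. Hence $\opt_\beta(d)\le\sigma+\delta_n$. By \eqref{eq:corr}, a model with fit at most
$\kappa\opt_\beta(d)$ has loss at most $3(1+\kappa)(\sigma+\delta_n)$. Without a limit on running time we can take $\kappa=2$. Indeed, the proof of
Corollary~\ref{cor:approx} shows that $\opt_\beta(d)>0$ unless $d\equiv0$, in which case a point has fit zero. In polynomial time,
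Corollary~\ref{cor:approx} gives $\kappa=C\psi(\beta)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The number of cycles of a network has no effect on the minimax rate for reconstructing its metric. It does limit efficient methods, and the loss is
$\sqrt\beta$ up to lower-order factors. We have not determined the power of $\log\beta$. In Theorem~\ref{th:alg} it comes from the bisection in
Lemma~\ref{lem:rough} and from the range of cell sizes.

Our model gives access to all intrinsic distances, with bounded but arbitrary errors. The lower bound uses errors that are coordinated across pairs, and
graphs that need not be planar. It does not apply to independent errors, or to the Euclidean sampling models of \citet{lecci}, where the embedding carries
more information. It would be interesting to know whether a factor independent of $\beta$ is achievable in polynomial time for planar networks.

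\begin{thebibliography}{99}
\small

\bibitem[Aanjaneya et~al.(2012)]{aanjaneya}
M.~Aanjaneya, F.~Chazal, D.~Chen, M.~Glisse, L.~Guibas and D.~Morozov.
Metric graph reconstruction from noisy data.
\emph{International Journal of Computational Geometry \& Applications}, 22, 2012.

\bibitem[Agarwala et~al.(1999)]{agarwala}
R.~Agarwala, V.~Bafna, M.~Farach, M.~Paterson and M.~Thorup.
On the approximability of numerical taxonomy (fitting distances by tree metrics).
\emph{SIAM Journal on Computing}, 28, 1999.

\bibitem[Balakrishnan et~al.(2013)]{balakrishnan}
S.~Balakrishnan, A.~Rinaldo, A.~Singh and L.~Wasserman.
Tight lower bounds for homology inference. arXiv:1307.7666, 2013.

\bibitem[Baswana et~al.(2010)]{baswana}
S.~Baswana, T.~Kavitha, K.~Mehlhorn and S.~Pettie.
Additive spanners and $(\alpha,\beta)$-spanners.
\emph{ACM Transactions on Algorithms}, 7, 2010.

\bibitem[Chazal et~al.(2014)]{cdo}
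F.~Chazal, V.~de~Silva and S.~Oudot.
Persistence stability for geometric complexes.
\emph{Geometriae Dedicata}, 173, 2014.

\bibitem[Chazal and Sun(2013)]{chazalsun}
F.~Chazal and J.~Sun.
Gromov--Hausdorff approximation of metric spaces with linear structure. arXiv:1305.1172, 2013.

\bibitem[Chepoi et~al.(2012)]{chepoi}
V.~Chepoi, F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es.
Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs.
\emph{Discrete \& Computational Geometry}, 47, 2012.

\bibitem[Coppersmith and Elkin(2006)]{coppersmith}
D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
\emph{SIAM Journal on Discrete Mathematics}, 20, 2006.

\bibitem[Davies et~al.(2025)]{dhh}
J.~Davies, M.~Hatzel and R.~Hickingbotham.
Quasi-isometries between graphs with variable edge lengths. arXiv:2503.07448, 2025.

\bibitem[Fekete et~al.(1999)]{fekete}
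S.~Fekete, W.~Hochst\"attler, S.~Kromberg and C.~Moll.
The complexity of an inverse shortest paths problem.
In \emph{Contemporary Trends in Discrete Mathematics}. American Mathematical Society, 1999.

\bibitem[Guth(2017)]{guth}
L.~Guth.
Volumes of balls in Riemannian manifolds and Uryson width.
\emph{Journal of Topology and Analysis}, 9, 2017.

\bibitem[Hesse(2003)]{hesse}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}, 2003.

\bibitem[Impagliazzo et~al.(2001)]{ipz}
R.~Impagliazzo, R.~Paturi and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63, 2001.

\bibitem[Lecci et~al.(2014)]{lecci}
F.~Lecci, A.~Rinaldo and L.~Wasserman.
Statistical analysis of metric graph reconstruction.
\emph{Journal of Machine Learning Research}, 15, 2014. arXiv:1305.1212.

\bibitem[Majhi(2022)]{majhi}
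S.~Majhi.
Vietoris--Rips complexes of metric spaces near a metric graph. arXiv:2204.14234, 2022.

\bibitem[M\'emoli et~al.(2018)]{memoli}
F.~M\'emoli, O.~B. Okutan and Q.~Wang.
Metric graph approximations of geodesic spaces. arXiv:1809.05566, 2018.

\bibitem[Nguyen et~al.(2025)]{nss}
T.~Nguyen, A.~Scott and P.~Seymour.
Asymptotic structure. II. Path-width and additive quasi-isometry. arXiv:2509.09031, 2025.

\bibitem[Papasoglu(2019)]{papasoglu}
P.~Papasoglu.
Uryson width and volume. arXiv:1909.03738, 2019.

\bibitem[Papasoglu and Swenson(2026)]{papswen}
P.~Papasoglu and E.~Swenson.
Additive quasi-isometries and cacti. arXiv:2609.15917, 2026.

\bibitem[Singh et~al.(2007)]{singh}
G.~Singh, F.~M\'emoli and G.~Carlsson.
Topological methods for the analysis of high dimensional data sets and 3D object recognition.
In \emph{Eurographics Symposium on Point-Based Graphics}, 2007.

\end{thebibliography}
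\end{document}
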